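\documentclass[a4paper,UKenglish,cleveref,autoref,thm-restate]{lipics-v2021}
\nolinenumbers
\hideLIPIcs

\title{On the Cost of Determinizing and Disambiguating Regular Expressions}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Regular languages}
\keywords{Deterministic Regular Expressions, Unambiguous Regular Expressions, Descriptional Complexity, Zimin Words, XML Schema}

\DeclareMathOperator{\last}{last}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\maketitle

\begin{abstract}
A regular expression is deterministic if words can be matched against it from left to right without any choice, and it is unambiguous if no word can be matched in two ways. The known translations into either form cost two exponentials, whereas the known lower bounds are singly exponential. We show that two exponentials are necessary in both cases. More precisely, we give expressions of size $O(n)$ for co-finite binary languages whose deterministic expressions all have size at least $2^{2^n-1}$. Over six letters, the same bound holds even if the deterministic expression may use the counting operators of XML Schema and any finite lookahead. These witnesses come from Zimin words, which Arrighi et al.\ used to separate general from partially ordered automata. Finally, we prove that every unambiguous expression equivalent to $(a+b)^*a(a+b)^{n-1}a(a+b)^*$ has size $2^{\Omega(2^n/n^2)}$.
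\end{abstract}

\section{Introduction}

Removing nondeterminism and ambiguity from a description of a regular language is a basic task in automata theory and its applications. For finite automata, both cost one exponential. For regular expressions, the situation is less well understood. Book, Even, Greibach, and Ott~\cite{BEGO} showed in 1971 that every regular language has an \emph{unambiguous} expression. The stricter \emph{deterministic} expressions are the ones permitted in DTDs and in XML Schema. Not every regular language has one. Br\"uggemann-Klein and Wood~\cite{BKW} characterized the languages that do, and recognizing them from a given expression is $\mathsf{PSPACE}$-complete~\cite{CDLM}. The translations of \cite{BEGO} and \cite{BKW} both build a deterministic automaton and then turn it back into an expression. An input of size $n$ may therefore yield an output of size $2^{2^{O(n)}}$.

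In this work, we ask whether the second exponential can be avoided. For deterministic expressions, the closest earlier work is by Losemann, Martens, and Niewerth~\cite{LMN}, who proved exponential lower bounds for the translation from expressions and for the translation from deterministic automata. For unambiguous expressions, an exponential lower bound follows from the one for unambiguous automata~\cite{Leung}. To the best of our knowledge, nothing beyond a single exponential was known in either case. Doubly exponential bounds are known for complementing and intersecting expressions~\cite{GN,GH}, building on~\cite{EZ}. They do not apply here, because they concern languages with no small expression at all. Our witnesses must have small expressions and, for determinization, must also lie in the restricted class of~\cite{BKW}.

The way around this difficulty comes from Arrighi et al.~\cite{A+}. To separate general from partially ordered automata, they use a small automaton for a \emph{co-finite} language that still rejects an exponentially long Zimin word. The underlying language is due to Klein and Zimmermann~\cite{KZ}. Co-finiteness places the language in the restricted class for free, while the Zimin word forces any restricted device to work through exponentially many stages. We attach a binary choice to each of these stages and show that a deterministic expression can never merge two different sequences of choices. This gives our first main result: determinization costs $2^{2^{\Theta(n)}}$, already for co-finite languages over two letters (\autoref{thm:det}).

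Subsequently, we consider two relaxations of determinism. XML Schema allows counting operators~\cite{GGM}, and Han and Wood~\cite{HW} allow a bounded lookahead. A variant of our construction shows that the lower bound survives both together, however large the counters and the lookahead are (\autoref{thm:count}).

Finally, we show that disambiguation also costs $2^{2^{\Theta(n)}}$ (\autoref{thm:unamb}). Co-finite languages cannot witness this, and the proof is algebraic. Bounding rational expressions through linear representations goes back to Reutenauer~\cite{Reu}, and Hrube\v{s} and Wigderson~\cite{HrW} used his work to prove exponential formula lower bounds for matrix inversion. We give a direct argument in this spirit for a fixed alphabet. It ends with an averaging step of the kind used for dimension expanders~\cite{LZ}.

\section{Preliminaries}

We write $\Sigma=\{a,b\}$. \emph{Expressions} are built from $\varepsilon$ and letters by union, concatenation, and star. We omit $\emptyset$, which can be eliminated whenever the language is non-empty. Inside expressions, $\Sigma$ abbreviates $(a+b)$, and $t^k$ stands for $k$ copies of $t$, written out. An \emph{expression with counting} may also use the operator $t^{[k,\ell]}$, where $k\in\mathbb N$, $k\le\ell\le\infty$, and $\ell\ge1$. It denotes the union of the languages $L(t)^j$ with $k\le j\le\ell$, so the star is the case $[0,\infty]$. Counting is allowed only where we say so.

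A \emph{position} of $r$ is an occurrence of a letter in $r$, and the \emph{size} of $r$ is the number of its positions. In particular, the bounds of counters are not charged. If every position is read as a letter of its own, then $r$ denotes a set of \emph{marked words}. A \emph{marking} of $w\in L(r)$ is a marked word of $r$ that spells $w$.
\begin{description}
\item[Unambiguity:] The expression $r$ is \emph{unambiguous} if every word has at most one marking. This holds in particular if every word has at most one parse tree.
\item[Determinism:] Let $d\ge1$. The expression $r$, possibly with counting, is \emph{$d$-deterministic} if the following holds for all marked words $xpy$ and $xqy'$ of $r$, where $p$ and $q$ are positions: if the words spelled by $py$ and $qy'$ have a common prefix of length $d$, then $p=q$. It is \emph{deterministic} if it is $1$-deterministic.
\end{description}
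For expressions with counting, $1$-determinism is the weak determinism of XML Schema~\cite{GGM}. An induction along the word gives the following property of a $d$-deterministic expression $r$.
\begin{itemize}
\item[($\ast$)] If two words of $L(r)$ have a common prefix of length $\ell+d-1$, then their markings agree on the first $\ell$ letters.
\end{itemize}

The \emph{position automaton} of an expression $r$ has an initial state and one state per position. It has a transition from $p$ to $q$, labeled by the letter of $q$, if $pq$ is a factor of a marked word. It has one from the initial state to $q$ if $q$ begins a marked word. A position is accepting if it ends a marked word, and the initial state is accepting if $\varepsilon\in L(r)$. The following standard facts follow by induction on the expression; see~\cite{BKW}.

\begin{lemma}\label{lem:pos}
Let $r$ be an expression without counting.
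\begin{enumerate}
\item The accepting paths of the position automaton are the marked words of $r$, and every position lies on such a path. If $r$ is deterministic, then so is the automaton.
\item For every subexpression $t$, there are a set $\last(t)$ of positions of $t$ and a set $\out(t)$ of positions outside $t$ with the following properties. The successors outside $t$ of a position in $\last(t)$ are exactly the members of $\out(t)$. The other positions of $t$ have no successors outside $t$. Every position of $t$ can reach $\last(t)$.
\item Every position below a star lies on a cycle. In a subexpression $t_1t_2$, every position of $t_1$ can reach every position of $t_2$. If $t_1+t_2$ is not below a star, then neither operand has a position that can reach a position of the other.
\end{enumerate}
\end{lemma}

We use two published upper bounds. If the language of a minimal deterministic automaton has a deterministic expression, then one can be constructed in time exponential in the size of the automaton~\cite{BKW}. Every deterministic automaton has an equivalent unambiguous expression of exponential size, given by the McNaughton--Yamada construction~\cite{BEGO}. Together with the subset construction, these bound both translations by $2^{2^{O(n)}}$. Hence the lower bounds below are optimal up to the constant factor in the top exponent.

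\section{Determinism}

We first state the two results of this section.

\begin{theorem}\label{thm:det}
For every $n\ge1$, there is an expression of size $O(n)$ for a co-finite language $L_n\subseteq\Sigma^*$ such that $L_n$ has a deterministic expression, but every deterministic expression for $L_n$ has size at least $2^{2^n-1}$.
\end{theorem}

\begin{theorem}\label{thm:count}
For every $n\ge1$, there is an expression of size $O(n)$ for a language $L_n'$ over six letters such that $L_n'$ has a deterministic expression, but for every $d\ge1$, every $d$-deterministic expression with counting for $L_n'$ has size at least $2^{2^n-1}$.
\end{theorem}

The languages $L_n$ are constructed in \autoref{sec:zimin}. The two theorems are proved in Subsections~\ref{sec:det} and~\ref{sec:count}.

\subsection{Zimin Words with Choices}\label{sec:zimin}

A word over $\{1,\dots,n\}$ has a \emph{repetition} if it has a factor $iyi$ in which all letters of $y$ are smaller than $i$. The \emph{Zimin words} are $z_1=1$ and $z_n=z_{n-1}\,n\,z_{n-1}$.

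\begin{lemma}[\cite{KZ,A+}]\label{lem:zimin}
A word over $\{1,\dots,n\}$ without a repetition has length at most $2^n-1$. The word $z_n$ has this length and has no repetition.
\end{lemma}
\begin{proof}
We use induction on $n$. A word without a repetition contains $n$ at most once, so its length is at most $2(2^{n-1}-1)+1$. In $z_n$, the letter $n$ occurs once, and a repetition of a smaller letter would lie inside one copy of $z_{n-1}$.
\end{proof}

Let $m=n+3$. A \emph{row} of \emph{level} $i\in\{1,\dots,n\}$ is a word $a^ib^{n+1-i}g$, where the \emph{choice} $g$ is $aa$ or $bb$. Every row has length $m$, and we call its $j$th letter \emph{column}~$j$. The unary code for the level is essentially that of~\cite{A+}. Comparing letters at distance $m$, in the manner of Meyer and Stockmeyer~\cite{MS}, lets us test all levels with a single pattern. Let $L_n$ be the language of
\begin{align*}
e_n={}&(\Sigma^m)^*\bigl(b+\Sigma^na+(\Sigma+\varepsilon)^{n-1}ba+\Sigma^{n+1}(ab+ba)\bigr)\Sigma^*\\
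&+\ \Sigma^*\,ab\,\Sigma^{m-2}\,(b\,\Sigma^{m-1})^*\,ab\,\Sigma^*.
\end{align*}
This expression has size $O(n)$, and $L_n\Sigma^*=L_n$. Let $X_n$ be the set of all concatenations of $2^n-1$ rows whose levels spell $z_n$. The choices are free, so $|X_n|=2^{2^n-1}$.

\begin{lemma}\label{lem:rows}
\begin{enumerate}
\item The language $L_n$ is co-finite.
\item No prefix of a word of $X_n$ belongs to $L_n$.
\item Let $x$ be a prefix of a word of $X_n$ that ends just before a choice. Then $xab,xba\in L_n$, and for every $v\in\Sigma^*$ we have $xaav\in L_n$ if and only if $xbbv\in L_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first summand of $e_n$ detects four defects of a row: a $b$ in column~$1$, an $a$ in column~$n+1$, a factor $ba$ within the first $n+1$ columns, and an illegal choice. So the words that it does not match are exactly the prefixes of concatenations of rows.

In such a prefix, the factor $ab$ occurs only in columns $i$ and $i+1$ of a row of level $i$. Moreover, for $i\le n$, column $i$ of a row is $b$ if and only if the row has level smaller than $i$. Hence the second summand matches the prefix if and only if its sequence of levels has a repetition. Here an incomplete last row counts as soon as its factor $ab$ is present.

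By \autoref{lem:zimin}, a word outside $L_n$ has fewer than $2^n$ complete rows, and no prefix of a word of $X_n$ is in $L_n$. This proves Items~1 and~2. For Item~3, the words $xab$ and $xba$ contain an illegal choice. Exchanging the choices $aa$ and $bb$ affects neither the row format nor the levels.
\end{proof}

\begin{remark}
Adding the summand $(\Sigma^{2m})^*\Sigma^m$ to $e_n$ keeps the size linear. Take a partially ordered automaton for the resulting language, and read the row of level $i$ with choice $aa$ as the letter $i$. This gives such an automaton for the words that have odd length or a repetition, which needs more than $2^{n-1}$ states~\cite{A+}. So the separation $2^{\Omega(\sqrt n)}$ of~\cite{A+} for binary alphabets improves to $2^{\Omega(n)}$.
\end{remark}

\subsection{Co-Finite Languages}\label{sec:det}

The next proof shows that the branches for the choices $aa$ and $bb$ can never meet again. It is related in spirit to the arguments against sharing in~\cite{LMN}.

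\begin{proof}[Proof of \autoref{thm:det}]
Put $r_w=\Sigma^*$ for $w\in L_n$, and $r_w=a\,r_{wa}+b\,r_{wb}$ for $w\notin L_n$. The recursion terminates because $L_n$ is co-finite, and $r_\varepsilon$ is a deterministic expression for $L_n$.

Now let $r$ be any deterministic expression for $L_n$. Every word is a prefix of a word of $L_n$. So every non-empty word $w$ labels a unique path from the initial state of the position automaton. Let $\pi(w)$ be the position where this path ends. We show that $\pi$ is injective on $X_n$, which proves the bound.

Call a position \emph{rejecting} if it is not accepting. For a rejecting position $p$, let $h(p)$ be the length of a longest word leading from $p$ to a rejecting position. This number is finite because $L_n$ is co-finite. Since $L_n\Sigma^*=L_n$, we have:
\begin{itemize}
\item[($\dagger$)] If a non-empty path leads from a position $p$ to a rejecting position $q$, then $p$ is rejecting and $h(p)>h(q)$.
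\end{itemize}
In particular, no rejecting position lies on a cycle. By \autoref{lem:pos}, none lies below a star.

Suppose that distinct words $u,u'\in X_n$ satisfy $\pi(u)=\pi(u')=p$. This position is rejecting. The two words first differ in a choice, so we may assume that $u$ begins with $xaa$ and $u'$ with $xbb$, where $x$ is as in Item~3 of \autoref{lem:rows}. The positions $q_a=\pi(xa)$ and $q_b=\pi(xb)$ are rejecting. They are distinct, since they carry different letters. By the same item,
\[
h(q_a)=1+h(\pi(xaa))=1+h(\pi(xbb))=h(q_b).
\]
By ($\dagger$), neither of $q_a$ and $q_b$ can reach the other.

Let $t$ be the smallest subexpression containing both positions. By Item~3 of \autoref{lem:pos}, it is not a concatenation. So $t$ is a union with $q_a$ and $q_b$ in different operands, and it is not below a star. Both $q_a$ and $q_b$ can reach $p$, so the same item shows that $p$ lies outside $t$. Hence some member of $\out(t)$ can reach $p$, and therefore every position of $t$ can reach $p$. By ($\dagger$), all positions of $t$ are rejecting.

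The positions $\pi(xab)$ and $\pi(xba)$ are accepting, so they lie outside $t$. It follows that $q_a,q_b\in\last(t)$ and $\pi(xab)\in\out(t)$. Thus $\pi(xab)$ is also a successor of $q_b$, and it carries the letter $b$. Determinism gives $\pi(xbb)=\pi(xab)$, so $xbb\in L_n$. But $xbb$ is a prefix of $u'$, which contradicts Item~2 of \autoref{lem:rows}.
\end{proof}

\subsection{Counting and Lookahead}\label{sec:count}

With counting, a position no longer determines which continuations are accepted, so the previous proof does not apply. We add end markers $\#_0,\#_1,\#_2$, which can never be iterated, and a padding letter $c$, which exhausts the lookahead.

A non-empty word $w\in\Sigma^*$ has \emph{color} $0$ if $|w|\equiv1\pmod m$. If $|w|\equiv0\pmod m$, then it has color $1$ or $2$ according to whether it ends in $a$ or in $b$. All other words have no color. For $v\in\{a,b,c\}^*$, let $v^\circ$ be obtained by erasing every $c$. We define
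\[
L_n'=\{\,v\#_\gamma\mid v\in\{a,b,c\}^*,\ \gamma\in\{0,1,2\},\text{ and $v^\circ$ is in $L_n$ or has color $\gamma$}\,\}.
\]

\begin{proof}[Proof of \autoref{thm:count}]
Take the expression
\[
e_n(\#_0+\#_1+\#_2)+(\Sigma^m)^*(\Sigma\,\#_0+\Sigma^{m-1}a\,\#_1+\Sigma^{m-1}b\,\#_2),
\]
replace $a$ by $ac^*$ and $b$ by $bc^*$, and put $c^*$ in front. This gives an expression of size $O(n)$ for $L_n'$. For a deterministic one, put $r_w=(a+b+c)^*(\#_0+\#_1+\#_2)$ for $w\in L_n$. For $w\notin L_n$, put $r_w=c^*(a\,r_{wa}+b\,r_{wb}+\#_\gamma)$, where $\gamma$ is the color of $w$ and the last summand is omitted if there is none. Then $r_\varepsilon$ is deterministic and denotes $L_n'$.

Now let $r$ be a $d$-deterministic expression with counting for $L_n'$. A \emph{block} is a maximal subexpression of $r$ that contains no marker.

Let $p$ be a position carrying a marker, and consider the path from the root of $r$ to $p$. Every word of $L_n'$ has exactly one marker, at its end. Also, every word matched by a subexpression extends to a word of $L(r)$. This has three consequences.
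\begin{itemize}
\item The path contains no star and no counter with $\ell\ge2$.
\item Where it enters the left operand of a concatenation, the right operand matches only $\varepsilon$.
\item Where it enters the right operand of a concatenation, the left operand is a block.
\end{itemize}
We call the list $t_1,\dots,t_s$ of these left operands, from left to right, the \emph{spine} of $p$. The marked words of $r$ that end in $p$ are exactly the words $y_1\cdots y_s\,p$, where each $y_j$ is a marked word of $t_j$. If a block occurs in two spines, then they agree up to and including that block, since this part is determined by the path from the root to the block.

For $w\in\Sigma^*$, let $\widehat w$ be obtained by inserting $c^d$ after every letter. For $u\in X_n$ with color $\gamma$, fix a marking of $\widehat u\#_\gamma$, and let $p(u)$ be its last position. It suffices to show that $u\mapsto p(u)$ is injective.

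Suppose that $p(u)=p(u')$, and let $t_1,\dots,t_s$ be the spine of this position. Let $w_1,\dots,w_T$ be the colored prefixes of $u$ in order of length, and let $\gamma_1,\dots,\gamma_T$ be their colors. Here $T=2(2^n-1)$. The colors alternate between $0$ and a color that records a choice. So consecutive colors differ, and the color sequence determines $u$. In the marking fixed for $u$, let $t_{j_i}$ be the block that matches the last letter of $w_i$. Then $j_1\le\dots\le j_T$.

\begin{claim}\label{cl:spine}
For every $i$, there is a $k\ge0$ such that $L(t_1\cdots t_{j_i})\,c^k\#_{\gamma_i}\subseteq L_n'$.
\end{claim}
\begin{claimproof}
The word $\widehat{w_i}\#_{\gamma_i}$ belongs to $L_n'$. Take a marking of it, ending in a position $p'$. This word shares the prefix $\widehat{w_i}$ with $\widehat u$, and this prefix ends in $c^d$. By ($\ast$), the last letter of $w_i$ receives the same position in both markings. Hence $t_{j_i}$ occurs in the spine of $p'$, which therefore begins with $t_1,\dots,t_{j_i}$. The part of $\widehat{w_i}\#_{\gamma_i}$ that follows the match of $t_{j_i}$ has the form $c^k\#_{\gamma_i}$. Replacing the matches of $t_1,\dots,t_{j_i}$ by arbitrary ones again gives a marked word of $r$.
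\end{claimproof}

In the marking fixed for $u'$, let $v_i$ be the prefix of $\widehat{u'}$ matched by $t_1\cdots t_{j_i}$. The word $v_i^\circ$ is a prefix of $u'$, so it is not in $L_n$. By \autoref{cl:spine}, it has color $\gamma_i$. The lengths of $v_1^\circ,\dots,v_T^\circ$ are non-decreasing, and they increase strictly because consecutive colors differ. But $u'$ has exactly $T$ colored prefixes. Hence its color sequence is $\gamma_1,\dots,\gamma_T$, and $u'=u$.
\end{proof}

\section{Unambiguity}

Co-finite languages cannot be doubly exponentially hard to disambiguate. If an expression of size $n$ denotes a co-finite language, then the language has a deterministic automaton with $N=2^{O(n)}$ states, and all rejected words are shorter than $N$. Splitting the words of each length below $N$ recursively at their midpoint, according to the state reached there, gives an unambiguous expression of size $N^{O(\log N)}=2^{O(n^2)}$. We therefore use a different family. Let
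\[
K_n=\Sigma^*\,a\,\Sigma^{n-1}\,a\,\Sigma^*
\]
be the set of words with two letters $a$ at distance exactly $n$. This expression has size $2n+4$.

\begin{theorem}\label{thm:unamb}
For every $n\ge1$, every unambiguous expression for $K_n$ has size at least $2^{2^n/(96n^2)-1}$.
\end{theorem}

We work in the real vector space of functions $f\colon\Sigma^*\to\mathbb R$, with the operators $\partial_a$ and $\partial_b$ given by $(\partial_xf)(v)=f(xv)$. For a finite-dimensional subspace $U$ and a linear operator $X$, the \emph{defect} $\delta_U(X)$ is the codimension of $\{\,f\in U\mid Xf\in U\,\}$ in $U$. It measures how far $U$ is from being invariant under $X$.

For $\tau\in\{0,1\}^n$, let $w_\tau$ be the word of length $n$ whose $j$th letter is $a$ if and only if $\tau_j=1$. Let $g_\tau(v)=1$ if $w_\tau v\notin K_n$, and $g_\tau(v)=0$ otherwise. Let $V$ be the span of these functions. The matrix with entries $g_\tau(w_{\tau'})$ is the $n$th tensor power of the invertible matrix $B=\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$, so the $g_\tau$ form a basis and $\dim V=2^n$. Moreover,
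\begin{equation}\label{eq:shift}
\partial_bg_\tau=g_{\tau_2\cdots\tau_n0},\qquad
\partial_ag_\tau=\begin{cases}g_{\tau_2\cdots\tau_n1}&\text{if }\tau_1=0,\\0&\text{if }\tau_1=1.\end{cases}
\end{equation}
Thus $V$ is invariant under both operators. We show that a small unambiguous expression yields an almost invariant subspace of half the dimension, and then that $V$ has no such subspace.

\subsection{Almost Invariant Subspaces}

\begin{lemma}\label{lem:flag}
If $K_n$ has an unambiguous expression of size $s$, then there is a subspace $U\subseteq V$ of dimension $2^{n-1}$ such that $\delta_U(\partial_a)$ and $\delta_U(\partial_b)$ are at most $\log_2s+1$.
\end{lemma}
\begin{proof}
List the positions of the expression as $p_1,\dots,p_s$ recursively. At each union or concatenation, list first an operand with at least as many positions as the other. Then $\{p_1,\dots,p_j\}$ consists of $p_j$ and of the earlier operands at those nodes where the path from the root to $p_j$ enters the later operand. At each such node, the number of positions is at least halved. So $\{p_1,\dots,p_j\}$ is the union of the position sets of at most $\log_2s+1$ subexpressions.

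For a state $p$ of the position automaton, let $\chi_p(v)$ be the number of paths labeled $v$ from $p$ to an accepting state. Then $\partial_x\chi_p$ is the sum of the $\chi_q$ over the successors $q$ of $p$ that carry the letter $x$. For $0\le j\le s$, let $Y_j$ be spanned by the constant function $1$ and by $\chi_{p_1},\dots,\chi_{p_j}$.

Let $p$ be a position of a subexpression $t$. By Item~2 of \autoref{lem:pos}, the successors of $p$ outside $t$ contribute to $\partial_x\chi_p$ either $0$ or one fixed function that depends only on $t$ and $x$. Hence $\partial_xY_j$ lies in the span of $Y_j$ and at most $\log_2s+1$ further functions. That is, $\delta_{Y_j}(\partial_x)\le\log_2s+1$.

By unambiguity, the function $\chi$ of the initial state is the characteristic function of $K_n$. For a non-empty word $w$, the function $v\mapsto\chi(wv)$ is a sum of functions $\chi_{p_i}$. So every $g_\tau$ lies in $Y_s$.

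Put $U_j=V\cap Y_j$. Then $\dim U_0\le1$ and $U_s=V$, and the dimension grows by at most one in each step. Hence some $U=U_j$ has dimension $2^{n-1}$. Since $V$ is invariant, a function $f\in U$ with $\partial_xf\in Y_j$ satisfies $\partial_xf\in U$. Therefore $\delta_U(\partial_x)\le\delta_{Y_j}(\partial_x)$.
\end{proof}

\subsection{Expansion}

\begin{lemma}\label{lem:expand}
Let $U\subseteq V$ have dimension $2^{n-1}$, and let $k$ be the larger of $\delta_U(\partial_a)$ and $\delta_U(\partial_b)$. Then $k\ge2^n/(96n^2)$.
\end{lemma}
\begin{proof}
Write $\delta$ for $\delta_U$, applied to operators on $V$. The identity has defect $0$, and scalar factors do not increase the defect. Both $\delta(X+Y)$ and $\delta(XY)$ are at most $\delta(X)+\delta(Y)$. If $X$ is invertible, then $\delta(X)=\dim U-\dim(U\cap XU)$, and so $\delta(X^{-1})=\delta(X)$.

Identify $V$ with $(\mathbb R^2)^{\otimes n}$, so that the $g_\tau$ are the standard orthonormal basis. Put $S=\partial_a+\partial_b$ and $A=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$. By~\eqref{eq:shift},
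\begin{align*}
\partial_a(y_1\otimes\dots\otimes y_n)&=y_2\otimes\dots\otimes y_n\otimes Ay_1,\\
S(y_1\otimes\dots\otimes y_n)&=y_2\otimes\dots\otimes y_n\otimes By_1.
\end{align*}
So $S$ is invertible, $S^n=B^{\otimes n}$, and $\delta(S)\le2k$.

For a $2\times2$ matrix $M$, let $M^{(j)}$ act as $M$ on the $j$th factor and as the identity on the others. With $P=B^{-1}A$, we have $P^{(1)}=S^{-1}\partial_a$, which has defect at most $3k$. For $1\le j\le n$ and $i\in\{-1,0,1\}$,
\[
(B^{-i}PB^{i})^{(j)}=S^{-e}P^{(1)}S^{e},\qquad\text{where } e=j-1+in.
\]
Since $|e|\le2n-1$, this operator has defect at most $3k+4k(2n-1)\le8nk$. The three matrices
\[
BPB^{-1}=\begin{pmatrix}0&0\\0&1\end{pmatrix},\qquad
P=\begin{pmatrix}1&0\\-1&0\end{pmatrix},\qquad
B^{-1}PB=\begin{pmatrix}-1&-1\\2&2\end{pmatrix}
\]
and the identity span all $2\times2$ matrices. Hence every $M^{(j)}$ has defect at most $24nk$, and
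\begin{equation}\label{eq:tensor}
\delta(M_1\otimes\dots\otimes M_n)\le24n^2k\qquad\text{for all }M_1,\dots,M_n.
\end{equation}

It remains to find a tensor product with large defect. Let $\mathcal O$ be the set of all $n$-fold tensor products of the orthogonal matrices
\[
\begin{pmatrix}1&0\\0&1\end{pmatrix},\quad
\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
For every operator $\Pi$ on $V$, the average of $O\Pi O^{\top}$ over $O\in\mathcal O$ is $2^{-n}\tr(\Pi)$ times the identity. For $n=1$ this is a direct computation. It extends to tensor products factor by factor, and then to all $\Pi$ by linearity.

Let $\Pi$ be the orthogonal projection onto $U$. Then the average of $\tr(\Pi\,O\Pi O^{\top})$ is $2^{-n}(2^{n-1})^2=2^{n-2}$. The operator $O\Pi O^{\top}$ is the orthogonal projection onto $OU$. Computing the trace in an orthonormal basis of $U$ that extends one of $U\cap OU$ gives
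\[
\tr(\Pi\,O\Pi O^{\top})\ge\dim(U\cap OU).
\]
So some $O\in\mathcal O$ satisfies $\dim(U\cap OU)\le2^{n-2}$, that is, $\delta(O)\ge2^{n-2}$. By~\eqref{eq:tensor}, we get $24n^2k\ge2^{n-2}$.
\end{proof}

\begin{proof}[Proof of \autoref{thm:unamb}]
If $K_n$ has an unambiguous expression of size $s$, then Lemmata~\ref{lem:flag} and~\ref{lem:expand} give $\log_2s+1\ge2^n/(96n^2)$.
\end{proof}

\section{Conclusion and Open Problems}

We have shown that turning a regular expression of size $n$ into a deterministic one, when this is possible, or into an unambiguous one costs $2^{2^{\Theta(n)}}$ in the worst case. Both statements hold over two letters. For determinism, neither counting nor finite lookahead removes the second exponential.

Several questions remain. First, our proof for counting needs end markers, and we do not know whether the bound holds for counting over two letters or for co-finite languages. Second, our small expressions are ambiguous. Is determinization still doubly exponential if the input is promised to be unambiguous? Third, \autoref{lem:flag} uses that every accepted word has exactly one marking, so it says nothing about expressions that allow a bounded number of markings per word. Finally, it would be interesting to know whether $2^{O(n^2)}$ is the true cost of disambiguating expressions for co-finite languages.

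\end{document}
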